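# Crossings determine loops: near-critical and dynamical percolation as loop-valued processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao proved that the cluster boundaries of near-critical percolation on the triangular lattice have a scaling limit at each fixed parameter. We prove a deterministic rigidity theorem: under a mild regularity condition, the limiting quad crossings of a sequence of planar colourings and its limiting loops determine each other. We deduce that the whole near-critical coupling, and also dynamical percolation, converge as càdlàg processes of loop ensembles. Almost surely, loops and crossings determine each other at all times. We also show that, for independent percolation on convex trivalent tilings, convergence of crossings to the near-critical limit implies convergence of loops.

## 1. Introduction

For a blue–yellow colouring σ of the plane, let ω(σ) be the set of quads crossed by blue. It is a point of the Schramm–Smirnov space ℋ [SS]. Let Γ(σ) be the set of oriented cluster boundaries. It is a point of the Camia–Newman loop space ℒ [CN]. Write Z(σ) = (ω(σ), Γ(σ)). Definitions are in Section 2.

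Let σ_η(0) be critical site percolation on the triangular lattice of mesh η, drawn as a colouring of hexagons. Let α₄^η(r,R) be its alternating four-arm probability between radii r and R, and put q(η) = η²/α₄^η(η,1). We consider two dynamics in the whole plane.

* **Near-critical percolation** (t ∈ ℝ). Each hexagon has an independent exponential time E of rate q(η). If it is yellow at time 0, it is blue for t ≥ E. If it is blue at time 0, it is yellow for t < −E.
* **Dynamical percolation** (t ≥ 0). Each hexagon is resampled at rate q(η).

Let I be [−m,m] or [0,m] respectively, with m ∈ ℕ arbitrary. We write D(I,·) for the Skorokhod space.

### Previous results

* Camia and Newman [CN] proved that Γ(σ_η(0)) converges to CLE₆. This limit determines the limiting crossings ([CN]; [GPS1, §2.3]). Holden and Sun [HS, Theorem 6.10] proved the converse, using conformal invariance.
* Garban, Pete and Schramm [GPS2] proved, for both dynamics, that ω(σ_η(·)) converges in law to a Markov process ω(·). The convergence holds at fixed times and in D(I,ℋ). We write ω^nc for the near-critical limit.
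* Yao [Y] proved that the near-critical ensemble Γ(σ_η(λ)) converges for each fixed λ, answering a question from [CFN]. He announced convergence of the near-critical process as future work (§1.5.1), and left open whether the near-critical crossings determine the loops (§1.5.5).
* For Poisson–Voronoi percolation, the preprint [O2], building on [O1], obtains the critical loop limit. It also proves that near-critical crossing thresholds have the same limit as on the triangular lattice.

### New results

**Theorem 1.** There are a σ-compact set ℋ₀ ⊂ ℋ and an injective Borel map Φ: ℋ₀ → ℒ, with Borel inverse, such that the following holds for both dynamics.

1. Almost surely ω(t) ∈ ℋ₀ for all t, and Γ(t) := Φ(ω(t)) is càdlàg.
2. As η → 0, Z(σ_η(·)) converges in law to (ω(·), Γ(·)), both in D(I, ℋ×ℒ) and at each fixed time.

In particular, ω(t) and Γ(t) determine each other, and Γ(·) is a Markov process.

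Yao's main theorem is the fixed-time convergence of the second coordinate in the near-critical case. We do not use it. Theorem 1 also settles the two problems from [Y] mentioned above, and gives the loop scaling limit of dynamical percolation. We write Γ^nc for the near-critical loop process.

The second result leaves the triangular lattice. It assumes no symmetry and no arm estimate.

**Theorem 2.** For each n, take a deterministic locally finite tiling of the plane by compact convex polygons, with no point in more than three tiles. Suppose that, for each bounded set, the largest diameter of a tile meeting it tends to 0. Let σ_n colour the tiles independently, with arbitrary tile-dependent probabilities. If ω(σ_n) converges in law to ω^nc(λ) for some λ ∈ ℝ, then Z(σ_n) converges in law to (ω^nc(λ), Γ^nc(λ)).

**Corollary 3.** Assume the conclusion of the main theorem of [O2], recalled in Section 6, and let σ_ε^V(λ) be near-critical Voronoi percolation as defined there. There is c ∈ (0,∞) such that, for all λ₁,…,λ_k, the conditional law of (Γ(σ_ε^V(λ_i)))_i given the tessellation converges in probability to the law of (Γ^nc(cλ_i))_i.

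Only this corollary depends on [O1, O2]. We also prove that loops and crossings are equivalent for every subsequential limit of critical bond percolation on ℤ² (Corollary 13).

All these results rest on the deterministic Theorem 6. Crossings reveal where interfaces enter and leave a polygon, an idea also used in [HS, §6.6]. The new step is to show that these data fit together in only one way. We do this by enlarging a polygon one small brick at a time, so that each step moves at most one end of a given arc.

## 2. Definitions and the rigidity theorem

### Quads

A *quad* Q is a closed Jordan domain with four marked boundary points. The marks cut its boundary into consecutive closed sides S₁,…,S₄. Quads converge if their marked boundaries converge uniformly under suitable parametrisations. A *crossing* is a connected compact subset meeting S₁ and S₃. We write Q* for the same domain with S₂ and S₄ as the sides to be joined.

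Write Q₀ < Q if every crossing of every quad near Q contains a crossing of every quad near Q₀. The space ℋ consists of the closed sets ω of quads such that Q₀ < Q ∈ ω implies Q₀ ∈ ω. Its topology is generated by the sets {ω : Q ∉ ω} and {ω : ω∩U ≠ ∅}, with U open.

By [SS], ℋ is compact and metrisable, and each Q lies in the closure of the open set {Q₀ : Q₀ < Q}. The following are immediate consequences, where ω_n → ω.

* **(Q1)** ω is the closure of its intersection with any dense set of quads.
* **(Q2)** If Q ∉ ω and Q_n → Q, then Q_n ∉ ω_n for large n. (Choose Q₀ < Q outside ω.)
* **(Q3)** If Q ∈ ω, then each Q₀ < Q lies in ω_n for large n. Hence, given dense sets 𝒟_n, there are Q_n ∈ 𝒟_n with Q_n → Q and Q_n ∈ ω_n for large n.

### Loops and colourings

A *loop* is a continuous map from an oriented circle to the Riemann sphere Ĉ. The distance between two loops is the infimum of their uniform spherical distance over orientation-preserving reparametrisations. Loops at distance zero are identified. A nonconstant loop has a parametrisation that is constant on no arc, unique up to orientation-preserving homeomorphism.

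Let ℒ be the Polish space of nonempty compact sets of loops, with the Hausdorff metric. It is a closed subspace of the space used in [CN, Y].

A *colouring* σ is given by a locally finite family of disjoint simple polygonal curves, called *interfaces*. Each is closed or tends to ∞ in both directions. The complementary regions are coloured so that each interface has blue on its right and yellow on its left. An infinite interface is viewed as a loop through ∞.

The set Γ(σ) consists of the interfaces and the constant loop at ∞. The set ω(σ) consists of the quads crossed by the closure of the blue set.

A polygonal quad is *generic* for σ if its boundary meets the interfaces transversally, in finitely many points, none of them a mark. Generic quads are dense.

### Limits of colourings

A *loop system* is a continuous map π: T → Ĉ, where T is a countable disjoint union of oriented circles. We require that π is constant on no arc. We also require that, for each ε > 0, only finitely many circles have an image of spherical diameter at least ε. Let Γ(π) consist of the loops of π and all constant loops.

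We write σ_n → (ω,π) if ω(σ_n) → ω and the following hold.

* For each circle C of T and all large n, there is an orientation-preserving homeomorphism π_n from C onto an interface of σ_n, and π_n → π uniformly on C.
* Distinct circles receive distinct interfaces.
* For each ε > 0, a fixed finite set of circles accounts, for large n, for all interfaces of spherical diameter at least ε.

If every disc contains a loop of π, this implies Γ(σ_n) → Γ(π).

Let N_ε(σ) be the largest number of disjoint interface arcs of spherical diameter at least ε.

**Lemma 4.** If limsup_n N_ε(σ_n) < ∞ for every ε > 0, then a subsequence of (σ_n) converges.

*Proof.* List the interfaces by decreasing diameter, padding with constant loops if necessary. The bounds on N_ε give equicontinuous parametrisations [AB, §2]. Along a diagonal subsequence, ω(σ_n) converges and so does the k-th loop, for every k. Keep the nonconstant limits. The finiteness requirements hold because at most N_ε interfaces have diameter greater than ε. ∎

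### Grids and chords

A *grid* is a countable dense family of vertical lines together with a countable dense family of horizontal lines. "Almost every grid" refers to choosing the coordinates of the lines as independent standard Gaussians. A *grid polygon* is a closed Jordan polygon whose sides lie on grid lines.

**Lemma 5.** For every loop system π, almost every grid has the following property.

**(G)** If P is a grid polygon and π(u) ∈ ∂P, then every neighbourhood of u contains a point mapped outside P.

*Proof.* The functions Re π and Im π have countably many local extreme values. Almost every grid avoids them. This gives (G) when π(u) is not a corner of P.

Let A range over the closures of a countable base of arcs of T. By Lebesgue's density theorem, almost every point of the plane is, for each A, either outside π(A) or a density point of π(A). For almost every grid this holds at all grid vertices. A grid polygon has density at most 3/4 at a corner. So it cannot contain π(A) when that corner lies in π(A). ∎

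A *chord* of π in P is a component of π⁻¹(int P) that is not a whole circle. It is an oriented open arc (s,u). We call s and u its *ends*, and π(s), π(u) ∈ ∂P its initial and terminal *endpoints*. The diameter of a chord is that of its image. By uniform continuity, only finitely many chords have diameter at least ε. Chords of a colouring are defined in the same way.

Under (G), the loop is outside P at parameters arbitrarily soon after u and arbitrarily soon before s. In particular, all ends of chords in P are distinct points of T.

Suppose that every disc contains a loop of π, and that ∞ has at most one preimage. We then say that π is:

* **clean** if, for almost every grid and every grid polygon, distinct ends of chords have distinct images;
* **regular** if the set of *multiple points* (points with at least two preimages) has Lebesgue-null projections on both axes.

Almost every grid avoids the multiple points of a regular system. So regular systems are clean.

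**Theorem 6 (rigidity).** Let σ_n → (ω,π) and σ′_n → (ω′,π′), with π regular and π′ clean. Then ω = ω′ if and only if Γ(π) = Γ(π′).

Some hypothesis is needed. A blue strip of vanishing width in a yellow plane has the same limiting crossings as a strip folded back and forth along the same segment, but a different limiting loop.

## 3. Proof of the rigidity theorem

Fix a grid such that (G) and the distinct-endpoint property hold for both systems, and no multiple point of π lies on a grid line. Lemmas 7 and 8 use only cleanness, so they apply to both systems.

### Crossings and endpoints of chords

**Lemma 7.** Let P be a grid polygon, and let P_n be polygons whose boundaries converge uniformly to ∂P.

1. Each chord J of π in P is approximated by chords J_n of σ_n in P_n, whose ends converge to those of J.
2. For each ε > 0 and all large n, every chord of σ_n in P_n of diameter at least ε equals J_n for one of the finitely many chords J of diameter at least ε.

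*Proof.* By winding numbers, a compact subset of int P eventually lies in int P_n. Likewise a compact set disjoint from P is eventually disjoint from P_n.

Fix a point of J, and let J_n be the component of π_n⁻¹(int P_n) containing it. Then J_n eventually contains any compact subarc of J. By (G), it eventually misses parameters arbitrarily close to J on either side. This proves 1.

Suppose that 2 fails along a subsequence. We may assume that the offending chords lie on one circle and converge to a nontrivial arc (s,u), possibly the circle minus a point. This arc is mapped into P, and π(s), π(u) ∈ ∂P. By (G) it is mapped into int P. So it is a chord J of diameter at least ε, and the offending chords eventually equal J_n. This is a contradiction. ∎

Discrete chords are disjoint, and the limiting endpoints are distinct. It follows that the endpoint pairs of two chords of π never interlace on ∂P.

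Now make P into a quad Q by choosing four marks that are not endpoints of chords. If a chord does not join opposite sides, exactly one of the two closed boundary arcs between its endpoints contains at most one mark. Call that arc its *shadow*. The shadow is *on the left* if it runs clockwise from the initial endpoint to the terminal one.

Two shadows are nested or disjoint. A chord whose shadow contains a given shadow has diameter bounded below, because its other boundary arc contains three marks. So each shadow lies in a maximal one.

**Lemma 8.**

1. Some chord joins S₁ and S₃ if and only if Q ∈ ω and Q* ∉ ω.
2. Suppose that no chord joins opposite sides, and let J be a chord with maximal shadow. Then Q ∈ ω if and only if the shadow of J is on the left.

*Proof.* We first check both statements for a colouring and a generic quad.

A chord joining S₁ and S₃ has a blue path along one side and a yellow path along the other. So Q is crossed and Q* is not. The reverse holds for a chord joining S₂ and S₄.

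Otherwise, remove from the quad the parts cut off by the chords with maximal shadows. These shadows are disjoint closed arcs, each with at most one mark, so they cover no side. The remaining polygon therefore meets all four sides. Its boundary is bordered on the inside by a single colour.

If that colour is blue, both Q and Q* are crossed. If it is yellow, neither is. When there are chords, the colour is blue exactly when the maximal shadows are on the left. This proves the discrete statements.

Now let Q_n → Q, with Q_n generic for σ_n. By Lemma 7, for large n, a given pair of opposite sides is joined by a chord of σ_n if and only if it is joined by a chord of π.

In the setting of 2, the chord J_n has maximal shadow for large n. Indeed, a discrete chord with a larger shadow has diameter bounded below, so it is K_n for some K in a fixed finite set. If this happened infinitely often for some K ≠ J, the shadow of K would contain that of J. This is excluded by maximality and distinctness of endpoints. The shadow of J_n is also eventually on the same side as that of J.

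So in the setting of 2, or when a chord joins S₁ and S₃, the quads Q_n and Q_n* eventually have the crossing status given by the discrete statements. This holds for every choice of generic Q_n → Q. By (Q2) and (Q3), Q and Q* have that status in ω.

Finally, suppose Q ∈ ω and Q* ∉ ω. By (Q3), choose generic Q_n → Q that are eventually crossed. By (Q2), Q_n* is eventually not crossed. So a chord of σ_n joins the first and third sides for large n, and hence so does a chord of π. ∎

**Loops determine crossings.** Suppose Γ(π) = Γ(π′). In every grid polygon, the two systems then have the same ordered pairs of endpoints. By Lemma 8, ω and ω′ agree on every quad as above that has at least one chord.

Such quads are dense. Any quad can be approximated by a grid polygon, and a tiny disc next to its boundary contains a loop. A small modification of the polygon puts one point of that loop inside and another outside. The marks need only avoid a countable set. Hence ω = ω′ by (Q1).

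For the rest of this section, assume ω = ω′.

**Lemma 9.** For each grid polygon P there is a unique bijection J ↦ J′, from the chords of π in P onto those of π′, that preserves initial and terminal endpoints.

*Proof.* We always choose marks that avoid the endpoints of both systems. Two distinct points x, y ∈ ∂P are the endpoints of a chord if and only if arbitrarily short boundary arcs around x and y are joined by a chord. This holds because only finitely many chords are long. By Lemma 8(1), the two systems have the same unordered endpoint pairs.

It remains to recover the direction of a chord J with endpoints x and y. Let A be one of the two open boundary arcs between them. Every other chord has both endpoints in A or neither. A chord of the first kind spans a closed subarc of A, and we say that it *covers* the interior of that subarc.

These subarcs are nested or disjoint, and each lies in a maximal one. Infinitely many points of A are uncovered. If there are infinitely many maximal subarcs, take their endpoints. If there are finitely many, take the complement of their union.

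Choose uncovered points z₁, z₂, z₃ and marks m₁,…,m₄ in A, in the order

x, m₁, z₁, m₂, z₂, m₃, z₃, m₄, y.

No chord spans a subarc of A containing two marks, since it would cover some z_i. Therefore no chord joins opposite sides, and the shadow ∂P∖A of J is maximal.

This construction uses only unordered pairs, so it serves for both systems. Lemma 8(2) now gives the same direction for J and J′. ∎

### The matching respects inclusion

**Lemma 10.** Let R ⊂ R̃ be grid rectangles, and let J ⊂ K be chords of π in R and R̃ respectively. Then J′ ⊂ K′.

*Proof.* In any polygon between R and R̃, the component containing J lies in K, so it is a chord. We may therefore move one side at a time. By symmetry, assume

R = [x₀,x₁]×[y₀,y₁], R̃ = [x₀,x₂]×[y₀,y₁], with x₁ < x₂.

Let S = {x₁}×[y₀,y₁]. Write J = (s,u) and K = (s̃,ũ). The subarcs A⁻ = [s̃,s] and A⁺ = [u,ũ] of the closure of K are disjoint compact sets, possibly single points. Since S contains no multiple point of π,

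π(A⁻) ∩ π(A⁺) ∩ S = ∅.

By compactness, there is δ > 0 such that no set of diameter at most δ meets all three of these sets.

Choose a vertical grid line with abscissa x ∈ (x₁,x₂) close to x₁. Use horizontal grid lines to cut the wall [x₁,x]×[y₀,y₁] into closed bricks W₁,…,W_k of diameter at most δ, numbered from the bottom. Put P₀ = R and

P_j = R ∪ W₁ ∪ … ∪ W_j ∪ ([x,x₂]×[y₀,y₁]), for 1 ≤ j ≤ k.

These are increasing grid polygons with P_k = R̃ and ∂P_{j−1}∖W_j ⊂ ∂P_j. Let J_j be the chord in P_j containing J.

The chord J_{j−1} has one end in A⁻ and the other in A⁺. The brick W_j meets S, so it contains at most one endpoint of J_{j−1}. Some endpoint w of J_{j−1} therefore lies on ∂P_j. Say w is the initial endpoint; the other case is symmetric. Then w is also the initial endpoint of J_j.

The matched chord J′_{j−1} starts at w ∈ ∂P_j. So the component of (π′)⁻¹(int P_j) containing it is a chord that starts at w. Since π′ is clean, the only such chord is J′_j. Hence J′_{j−1} ⊂ J′_j for every j. ∎

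### Crossings determine loops

Let T and T′ be the domains of π and π′. Take u ∈ T with z = π(u) ≠ ∞. Choose grid rectangles R_k decreasing to {z}, with z in their interiors. For large k, u lies in a chord J_k of R_k.

The closures of the J_k decrease to a connected subset of π⁻¹(z), which must be {u}. By Lemma 10, the closures of the J′_k also decrease. For the same reason, their intersection is a single point. Call it h(u). Then π′(h(u)) = z.

If u lies in a chord J of any grid rectangle R, then R_k ⊂ R and J_k ⊂ J for large k. By Lemma 10, h(u) lies in the closure of J′. It is not an end of J′, because z ∈ int R. Thus

h(J) ⊂ J′ for every chord J of every grid rectangle. (1)

Applying (1) to the J_k shows that h is continuous at u. The map h is also injective. Indeed, two distinct preimages of z lie in distinct chords of a small rectangle, and the matched chords are disjoint.

Suppose a circle C of T contains the preimage u_∞ of ∞. Then h maps the connected set C∖{u_∞} into one circle of T′, and π′(h(u)) → ∞ as u → u_∞. That circle therefore contains the unique preimage of ∞ under π′, and h(u) converges to it. So h extends to a continuous injection T → T′ with π′∘h = π.

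A continuous injection from a circle to a circle is onto. Every circle of T′ contains a chord J′ of some grid rectangle, so it meets h(T) by (1). Hence h is a homeomorphism.

The map h takes each such chord J onto J′. These chords have the same initial endpoint, which differs from their terminal endpoint. So h preserves orientation, and Γ(π) = Γ(π′). Theorem 6 is proved. ∎

## 4. From rigidity to convergence

Let 𝒢 ⊂ ℋ×ℒ be the set of pairs (ω,Γ(π)) such that σ_n → (ω,π) for some colourings σ_n, with π regular. By Theorem 6, 𝒢 is the graph of an injective map. This map is Φ.

On a compact subset of 𝒢, both coordinate projections are homeomorphisms onto their images. So the part of Φ corresponding to a σ-compact subset of 𝒢 is Borel, with Borel inverse.

Let A(z;r,R) be the closed annulus with centre z and radii r < R. Let F(z;r,R) be the set of colourings in which four disjoint interface arcs cross this annulus.

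Let σ_n(t), t ∈ I, be random colourings, where I is a compact interval or a point. Put Z_n(t) = Z(σ_n(t)). Consider the following conditions.

* **(A1)** For each ε > 0, limsup_n P(∃t: N_ε(σ_n(t)) > a) → 0 as a → ∞.
* **(A2)** For each ρ ∈ (0,1], sup_z limsup_n P(∃t: σ_n(t) ∈ F(z;r,ρ)) = o(r) as r → 0.
* **(A3)** For each ρ ≥ 1, limsup_n P(∃t: σ_n(t) ∈ F(0;ρ,R)) → 0 as R → ∞.
* **(A4)** For each disc B, limsup_n P(∃t: B contains no interface of σ_n(t) of diameter ≥ r) → 0 as r → 0.

**Lemma 11.** Assume (A1)–(A4). For each β ∈ (0,1) there are a compact set K ⊂ 𝒢 and numbers ε_n → 0 such that

P(dist(Z_n(t),K) ≤ ε_n for all t ∈ I) ≥ 1 − β.

*Proof.* Say that a colouring σ *passes test k* if:

1. N_{1/k}(σ) ≤ a_k;
2. both projections of M_k(σ) = {z : |z| ≤ k, σ ∈ F(z;r_k,1/k)} have outer measure at most 1/k;
3. σ ∉ F(0;k,R_k);
4. the k-th rational disc contains an interface of diameter at least r_k.

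We can choose a_k, R_k, r_k and increasing integers n_k so that, for n ≥ n_k, all the σ_n(t) pass test k with probability at least 1 − β2^{−k}.

Only item 2 needs explanation. Cover {|z| ≤ k} by O(r⁻²) discs of radius r = r_k. If M_k(σ) meets the disc centred at w, then σ ∈ F(w;2r,1/(2k)). By (A2), the expected total diameter of the discs for which this ever happens tends to 0, as n → ∞ and then r → 0. Markov's inequality gives the claim.

Let 𝒦_n be the set of colourings that pass every test k with n_k ≤ n. With probability at least 1 − β, all the σ_n(t) lie in 𝒦_n.

Take any τ_j ∈ 𝒦_{l_j} with l_j → ∞. By item 1 and Lemma 4, a subsequence converges to some (ω,π). We check, along this subsequence, that π is regular.

By item 4, every disc contains a loop. If ∞ had two preimages, disjoint parameter arcs around them would give τ_j ∈ F(0;k,R_k) for some k and all large j. This contradicts item 3.

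In the same way, every finite multiple point lies in liminf_k liminf_j M_k(τ_j). By item 2 and Fatou's lemma, this set has null projections. So π is regular.

Let K be the set of all limits of sequences Z(τ_j) of this kind. We have shown that each such sequence has a subsequence converging to a point of 𝒢. Hence K ⊂ 𝒢, and K is compact by a diagonal argument. For the same reason, ε_n := sup{dist(Z(τ),K) : τ ∈ 𝒦_n} tends to 0. ∎

**Proposition 12.** Assume (A1)–(A4), and that each Z_n is càdlàg. If either coordinate of Z_n converges in law in the Skorokhod topology, then so does Z_n. Almost surely, the limit takes all its values in a fixed σ-compact subset of 𝒢.

*Proof.* Write Z_n = (ω_n,Γ_n) and suppose that ω_n converges. The other case is symmetric.

Take K from Lemma 11, and let g be a nondecreasing modulus of continuity for Φ on the projection of K. On the event in that lemma, for all s, t ∈ I,

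d(Γ_n(s),Γ_n(t)) ≤ 2ε_n + g(d(ω_n(s),ω_n(t)) + 2ε_n).

So a partition of I on whose intervals ω_n has small oscillation also gives small oscillation of Z_n. Lemma 11 also keeps Z_n close to a compact set. By the standard criterion [EK, Chapter 3, Corollary 7.4], the laws of the Z_n are relatively compact.

The function x ↦ sup_t dist(x(t),K) is continuous on the Skorokhod space. Hence every subsequential limit stays in K with probability at least 1 − β.

Take the union of these sets K over β = 1/2, 1/3, …. Every subsequential limit is then of the form (ω(·),Φ(ω(·))), so its law is determined by that of ω(·). ∎

## 5. Proof of Theorem 1

We use three published estimates, valid for small η.

* **(P1) RSW** [K, N]. Suppose the blue density is within mq(η) of 1/2. For Cη ≤ ρ ≤ 1, each colour has a circuit around A(z;ρ,2ρ) with probability at least c(m) > 0. At density 1/2 this holds for all ρ ≥ Cη.
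* **(P2) Four arms** [SW, N]. For η ≤ r ≤ R, α₄^η(r,R) ≤ C(r/R)^{6/5}. The exact exponent is 5/4.
* **(P3) Stability** [GPS2, Lemma 8.4]. Let σ be critical. Let X be independent of σ and contain each hexagon independently with probability 1 − e^{−mq(η)}. For η ≤ r ≤ R ≤ 1, the probability that *some* colouring of the hexagons agreeing with σ outside X has four alternating arms across A(z;r,R) is at most C(m)α₄^η(r,R).

For either dynamics, let X be the set of hexagons whose clock rings by time m. It is independent of σ_η(0). Every σ_η(t) with t ∈ I agrees with σ_η(0) outside X.

**Verification of (A1).** Let σ⁺ be σ_η(0) with all of X coloured blue. It is a Bernoulli colouring to which (P1) applies.

Given ε, choose ρ small and then r much smaller. Every arc of spherical diameter at least ε crosses one of finitely many fixed annuli A(z;r,ρ). By (P1), we may assume that σ⁺ has a blue crossing of A(z;2r,ρ/2) with probability at most 1/2.

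If k disjoint interface arcs cross A(z;r,ρ), their blue sides lie in at least k/2 different sectors between them. This gives at least k/2 disjoint blue crossings of A(z;2r,ρ/2), all present in σ⁺. By the BK inequality, this has probability at most 2^{−k/2}. Thus sup_t N_ε(σ_η(t)) has bounded expectation as η → 0.

**Verification of (A2).** Four disjoint interface crossings give four alternating arms across a slightly smaller annulus. By (P2) and (P3), the probability in (A2) is at most C(m)(r/ρ)^{6/5}.

**Verification of (A3).** In the near-critical case, a blue circuit at time 0 persists for all t ≥ 0, and a yellow circuit persists for all t ≤ 0. No interface crosses a monochromatic circuit. By (P1), A(0;ρ,R) contains circuits of both colours at time 0 with probability tending to 1 as R → ∞.

In the dynamical case we use a first-moment bound, in the spirit of [SSt]. Cut [0,m] into intervals of length s = q(η/R)/q(η). By independence of disjoint annuli and (P2),

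1/s = R² α₄^η(η,R)/α₄^η(η,1) ≤ R² α₄^η(2,R) ≤ CR^{4/5}.

During one interval, each hexagon is updated with probability 1 − e^{−q(η/R)}. Rescale space by 1/R, and apply stationarity and (P3) at mesh η/R. The probability that F(0;ρ,R) occurs during that interval is at most C(ρ/R)^{6/5}. The total probability is at most

C(1 + mR^{4/5})(ρ/R)^{6/5},

which tends to 0 as R → ∞. For both dynamics, the bound holds uniformly over all small η.

**Verification of (A4).** For small r, the disc B contains as many well-separated discs B(z,8r) as we wish. In each, ask for a blue circuit in A(z;r,2r) and a yellow circuit in A(z;3r,6r) at time 0, both avoiding X.

These events are independent, and each has probability at least c(m)² by (P1). If one occurs, then at every time an interface of diameter at least r separates the two circuits.

**The discrete process is càdlàg.** Fix a small η and a large ρ. By the bounds proved for (A3), almost surely there is R such that F(0;ρ,R) never occurs during I. The colouring of B(0,R+1) is a right-continuous step function of t. Compare two times in the same step.

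Interfaces contained in the closed disc of radius R are unchanged. Interfaces avoiding B(0,ρ) are within O(1/ρ) of the constant loop at ∞.

At most one interface remains, because each remaining one crosses the annulus twice. All its visits to B(0,ρ) lie on a single arc in the closed disc of radius R, since otherwise there would be four crossings. That arc is unchanged, and the rest of the loop stays within O(1/ρ) of ∞.

So Γ(σ_η(·)) oscillates by O(1/ρ) on each step. Since ρ is arbitrary, it is càdlàg.

**Conclusion.** By [GPS2], the crossing processes converge. Proposition 12 gives the convergence in Theorem 1, both on I and at a fixed time. Let ℋ₀ be the union of the projections of the σ-compact sets it provides, over both dynamics and all m. ∎

**Corollary 13.** For critical bond percolation on ℤ², along any sequence of meshes tending to 0, the crossings converge in law if and only if the loops do. They then converge jointly, and each limit is a measurable function of the other.

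*Proof.* Represent the model as a colouring, as in [SS, §1.2], and let I be a point. Condition (A2) follows from Garban's four-arm bound [SS, Appendix B]. The other three conditions follow from RSW and BK as above. Apply Proposition 12. ∎

## 6. Universality

Theorem 6 requires only one of the two systems to be regular, and the triangular lattice supplies that one. For the other model it suffices to prove cleanness, which needs no four-arm estimate.

### Proof of Theorem 2

**Step 1: estimates inherited from the limit.** For every quad Q, the boundary of {ω : Q ∈ ω} is null for the law of ω^nc(λ) ([SS, Lemma 5.1]; [GPS3, Lemma 2.3]). So an event depending on finitely many crossings has the same limiting probability for σ_n as on the triangular lattice.

A square annulus has a blue circuit if its four side rectangles have blue crossings the long way. It has a yellow circuit if none of them has a blue crossing the short way.

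By RSW on the triangular lattice, both events have limiting probability bounded below at scales at most 1. For at least one colour, this holds at all scales. Events in finitely many disjoint closed annuli are independent for large n.

This gives (A3) and (A4), with I a point. It also gives, for each ρ > 0,

θ(r,ρ) := sup_z limsup_n P(a monochromatic path of tiles crosses A(z;r,ρ)) → 0 as r → 0. (2)

The BK argument of Section 5 then gives

limsup_n E N_ε(σ_n) < ∞ for every ε > 0. (3)

**Step 2: subsequential limits.** Consider ω(σ_n), the list of interfaces ordered by diameter, and the sequence (N_{1/k}(σ_n))_k. By (3) and the proof of Lemma 4, they are jointly tight in the product topology.

By Skorokhod representation, any subsequence has a further subsequence and a coupling in which σ_n → (ω,π) almost surely. Here ω ∈ ℋ₀ almost surely, by Theorem 1. If π is almost surely clean, Theorem 6 gives Γ(π) = Φ(ω), and Theorem 2 follows.

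By (A3), (A4) and Fatou's lemma, almost surely every disc contains a loop and ∞ has at most one preimage.

Fix a grid whose lines avoid all vertices of the tilings, and whose vertices avoid all their edges. Almost every grid is of this kind. By (2), almost surely no grid vertex lies on a loop of π. By Lemma 5 and Fubini's theorem, it remains to show that the following event is null:

(G) holds, and two chord ends have the same image w in the interior of a side of a grid polygon. (4)

**Step 3: distinct endpoints.** We adapt the classical counting argument for half-plane arm exponents; see [N].

Fix a grid line ℓ, a bounded segment of ℓ, an open half-plane H bounded by ℓ, and a rational ρ > 0. For r < ρ/4, let z range over finitely many points of ℓ, spaced r apart, such that each point of the segment is within r/2 of one of them.

Let U_z = H ∩ B(z,ρ). Let m_z be the number of interface arcs crossing U_z from ℓ ∩ B(z,r) to the semicircle.

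Each counted arc is an end piece of an excursion of an interface into H. An excursion has at most two ends on ℓ, and each end is counted for at most three values of z. Hence

Σ_z m_z ≤ 6N_ε(σ_n), (5)

where ε depends on ρ and the segment, but not on r.

Suppose m_z ≥ 2. Two of the arcs cut U_z into three parts. The tiles along both sides of the first arc certify that m_z ≥ 1. The tiles along the second arc, on the side facing away from the first, form a monochromatic path across A(z;r,ρ).

These two sets of tiles are disjoint. Indeed, the interior of a tile meets U_z in a convex set that avoids all interfaces, so that set lies in only one of the three parts. Reimer's inequality [R] therefore gives

P(m_z ≥ 2) ≤ P(m_z ≥ 1) · P(a monochromatic path of tiles crosses A(z;r,ρ)).

Summing over z and using (5),

limsup_n P(max_z m_z ≥ 2) ≤ 6θ(r,ρ) limsup_n E N_ε(σ_n).

By (2) and (3), the right side tends to 0 as r → 0.

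Now suppose that (4) occurs. Choose H to agree with the interior of the polygon near w, and choose disjoint pieces of the chords at the two ends. For small rational ρ, both pieces leave B(w,2ρ), and the interior of the polygon agrees with H in that disc.

By Lemma 7, for each small r we then have max_z m_z ≥ 2 for all large n. By Fatou's lemma and the last bound, this has probability zero. Countably many choices of ℓ, H, ρ and the segment suffice. So (4) is null, and π is almost surely clean. ∎

### Proof of Corollary 3

We first state the input from [O2]. Consider the hexagonal tiling of mesh η, or the Poisson–Voronoi tiling of intensity ε⁻². Let 𝔫 be that model's expected number of pivotal cells for a unit-square crossing at density 1/2, averaged also over the tessellation.

Give the cells independent uniform marks. At parameter λ, colour a cell blue if its mark is at most 1/2 + λ/𝔫. For Voronoi cells this defines σ_ε^V(λ). The *threshold* of a quad is the infimum of the λ at which it is crossed.

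The main theorem of [O2], whose Cardy-formula hypothesis is the result of [O1], has two parts. On the triangular lattice, the joint law of the thresholds of all rational polygonal quads converges. In the Voronoi model, their conditional law given the tessellation converges in probability to the same limit.

Let 𝒟 be the countable dense set of rational rectilinear quads. On the triangular lattice, Kesten's estimates [K, N] give 𝔫 ≍ 1/q(η). They also show that each Q ∈ 𝒟 has O(1/q(η)) pivotal sites in expectation, uniformly for bounded t. By Russo's formula, its crossing probability is locally Lipschitz in t, uniformly in η. In particular, the limiting thresholds have no finite atoms.

Choose meshes η along which 2/(𝔫q(η)) → c ∈ (0,∞). The blue density of σ_η(t) is 1/2 + tq(η)/2 + O(q(η)²). So parameter λ corresponds to t = cλ + o(1), and the Lipschitz bound lets us drop the o(1).

Thus the crossing indicators of the quads of 𝒟 in the colourings σ_ε^V(λ_i) have, conditionally and in probability, the same joint limit law as those of the σ_η(cλ_i).

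If ω_n → ω and these indicators converge, then (Q2) and (Q3) show that ω is the closure of the set of Q ∈ 𝒟 with limiting indicator 1. Since ℋ is compact, the conditional law of (ω(σ_ε^V(λ_i)))_i converges in probability to the law of (ω^nc(cλ_i))_i.

Every sequence ε → 0 has a subsequence along which this convergence, and the mesh condition of Theorem 2, hold almost surely. Voronoi cells are convex, and almost surely no point lies in more than three of them. So Theorem 2 applies conditionally on the tessellations, for each λ_i.

In every joint subsequential limit, each loop ensemble is therefore Φ of the corresponding crossing configuration. This identifies the joint law. ∎

## References

* [AB] M. Aizenman, A. Burchard, *Hölder regularity and dimension bounds for random curves*, Duke Math. J. 99 (1999).
* [CFN] F. Camia, L. R. G. Fontes, C. M. Newman, *The scaling limit geometry of near-critical 2D percolation*, J. Stat. Phys. 125 (2006).
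* [CN] F. Camia, C. M. Newman, *Two-dimensional critical percolation: the full scaling limit*, Comm. Math. Phys. 268 (2006).
* [EK] S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
* [GPS1] C. Garban, G. Pete, O. Schramm, *Pivotal, cluster and interface measures for critical planar percolation*, J. Amer. Math. Soc. 26 (2013).
* [GPS2] C. Garban, G. Pete, O. Schramm, *The scaling limits of near-critical and dynamical percolation*, J. Eur. Math. Soc. 20 (2018).
* [GPS3] C. Garban, G. Pete, O. Schramm, *The scaling limits of the minimal spanning tree and invasion percolation in the plane*, Ann. Probab. 46 (2018).
* [HS] N. Holden, X. Sun, *Convergence of uniform triangulations under the Cardy embedding*, Acta Math. 230 (2023).
* [K] H. Kesten, *Scaling relations for 2D-percolation*, Comm. Math. Phys. 109 (1987).
* [N] P. Nolin, *Near-critical percolation in two dimensions*, Electron. J. Probab. 13 (2008).
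* [O1] OpenAI, *Cardy's formula for critical Poisson–Voronoi percolation*, preprint, September 2026, github.com/openai/math.
* [O2] OpenAI, *From critical crossings to quenched near-critical universality in Voronoi percolation*, preprint, October 2026, github.com/openai/math.
* [R] D. Reimer, *Proof of the van den Berg–Kesten conjecture*, Combin. Probab. Comput. 9 (2000).
* [SS] O. Schramm, S. Smirnov, *On the scaling limits of planar percolation*, with an appendix by C. Garban, Ann. Probab. 39 (2011).
* [SSt] O. Schramm, J. Steif, *Quantitative noise sensitivity and exceptional times for percolation*, Ann. of Math. 171 (2010).
* [SW] S. Smirnov, W. Werner, *Critical exponents for two-dimensional percolation*, Math. Res. Lett. 8 (2001).
* [Y] C.-L. Yao, *The loop-ensemble scaling limits of near-critical percolation in the plane*, arXiv:2611.15209 (2026).
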